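\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}

\numberwithin{equation}{section}

\begin{document}
\title[The universal family is locally generic determinantal]
{The universal family of points on a surface is locally generic determinantal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z^n$ be the universal family over the Hilbert scheme of $n\ge 3$ points on a smooth quasi-projective surface. We give a short proof of Song's theorem that $Z^n$ has rational singularities, is not $\QQ$-Gorenstein, and has multiplicity $\binom{b+1}{2}$ at a point with socle of dimension $b$. All three assertions follow from one observation: the entries of a minimal Hilbert--Burch matrix of $Z^n$ are part of a system of local coordinates.
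\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $0$ and a smooth quasi-projective surface $X$ over $k$. The subschemes of $X$ of length $n$ are parametrized by the Hilbert scheme $H=\Hilb^n(X)$, which Fogarty \cite{Fogarty68} showed to be smooth of dimension $2n$. The universal family $Z^n\subset H\times X$ is finite and flat over $H$, so it is Cohen--Macaulay of pure dimension $2n$. Its closed points are the pairs $(\xi,p)$ with $p\in\xi$. The purpose of this note is to give a simpler proof of the following description of its singularities.

\begin{theorem}[Song {\cite[Thm.~1.1]{Song}}]\label{main}
The variety $Z^n$ has rational singularities, and for $n\ge 3$ it is not $\QQ$-Gorenstein. If $\zeta=(\xi,p)$ is a closed point of $Z^n$ and the socle of $\cO_{\xi,p}$ has dimension $b$, then the Samuel multiplicity of $Z^n$ at $\zeta$ is $\mu=\binom{b+1}{2}$.
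\end{theorem}

Song's proof draws on two substantial results about Hilbert schemes beyond the smoothness of $H$. The failure of the $\QQ$-Gorenstein property is deduced, by Riemann--Hurwitz, from Fogarty's theorem \cite{Fogarty73} that two boundary divisors on $Z^n$ are not $\QQ$-Cartier. The other two assertions use the smoothness of the nested Hilbert scheme $\Hilb^{n,n-1}(X)$, due to Cheah \cite{Cheah} and Tikhomirov \cite{Tikhomirov}, and its identification with $\PP(\omega_{Z^n})$ by Ellingsrud and Str{\o}mme \cite{ES98}. A Koszul complex then gives rationality, and a Segre class gives $\mu$. Rationality is also obtained from the nested Hilbert scheme in \cite[\S 2.1]{Addington}, and Song's construction is recalled in \cite[\S 2.3]{GKSX}.

We use none of these inputs, nor Fogarty's theorem that $Z^n$ is normal. Near $\zeta$, the ideal of $Z^n$ is generated by the maximal minors of a $(b+1)\times b$ matrix $\Phi$ vanishing at $\zeta$. Adding a matrix of constants to the Hilbert--Burch matrix of $\xi$ is a first order deformation of $\xi$, and this forces \emph{the entries of $\Phi$ to have independent differentials} (Claim A below). In other words, $Z^n$ is locally a smooth pullback of the variety of $(b+1)\times b$ matrices of rank less than $b$. The multiplicity can then be read from a Hilbert series, and the other two assertions from the standard small resolution of that variety. The only fact about $H$ that we need, apart from its universal property, is that it is smooth of dimension $2n$.

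The same matrix gives Song's second theorem, where the inequality goes back to Haiman \cite[Prop.~3.5.3]{Haiman}.

\begin{theorem}[{\cite[Thm.~1.2]{Song}}]\label{bound}
One has $\mu\le n$, that is, $b\le\lfloor(\sqrt{1+8n}-1)/2\rfloor$. The bound on $b$ is attained for every $n$.
\end{theorem}

Deforming a subscheme of codimension two by perturbing its matrix is a classical method, due to Schaps \cite{Schaps} (see \cite[\S 8]{Hartshorne}) and applied to points in the plane by Ellingsrud and Str{\o}mme \cite{ES87}. The results closest to Claim A that we know also concern the plane. Oszer \cite{Oszer} constructs formal coordinates on $\Hilb^n(\mathbb{A}^2)$ from perturbed Hilbert--Burch matrices. Ramkumar and Sammartano \cite{RS} prove that $\Hilb^{n,2}$ has rational singularities by degenerating to the ideals $(x,y)^r$ and working in matrix charts there. The properties of generic determinantal varieties that we need are classical as well \cite{Kempf, BV}, but we include their short proofs. What this note adds is the direct proof of Claim A, at any point and on any surface, and the resulting route to Theorem \ref{main}.

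\section{Preliminaries}

We collect three textbook results. For a $(b+1)\times b$ matrix $\psi$ over a ring $S$, write $I_j(\psi)$ for the ideal generated by its $j\times j$ minors, and $C(\psi)$ for the complex
\[
0\to S^{b}\xrightarrow{\ \psi\ }S^{b+1}\to S\to S/I_b(\psi)\to 0,
\]
in which the map $S^{b+1}\to S$ is given by the signed maximal minors of $\psi$.

\begin{proposition}[Hilbert--Burch {\cite[Thm.~20.15]{Eisenbud}}]\label{HB}
Let $S$ be a Noetherian local ring.
\begin{enumerate}
\item If $S$ is regular and $S/I$ is Cohen--Macaulay of codimension two, then $S/I$ has a minimal free resolution of the form $C(\psi)$.
\item If $I_b(\psi)$ is a proper ideal containing a regular sequence of length two, then $C(\psi)$ is exact.
\end{enumerate}
\end{proposition}

\begin{proposition}[Fitting {\cite[Cor.~20.4]{Eisenbud}}]\label{Fitting}
If two $(b+1)\times b$ matrices $\psi,\psi'$ over $S$ have isomorphic cokernels, then $I_1(\psi)=I_1(\psi')$.
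\end{proposition}

\begin{proposition}[Kempf's criterion {\cite[Thm.~5.10]{KM}}]\label{criterion}
Let $V$ be a normal Cohen--Macaulay variety over $k$. If $\rho_*\omega_W=\omega_V$ for some resolution $\rho\colon W\to V$, then $V$ has rational singularities.
\end{proposition}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(R,\fm)$ be the local ring of $H\times X$ at $\zeta$, and put $(A,\fm_p)=\cO_{X,p}$. By Proposition \ref{HB}(1), $\cO_{Z^n,\zeta}$ has a minimal free resolution $C(\Phi)$ over $R$. All its terms are flat over $\cO_{H,\xi}$, so
\begin{equation}\label{basechange}
C(\Phi)\otimes_{\cO_{H,\xi}}B\quad\text{is exact for every $\cO_{H,\xi}$-algebra $B$.}
\end{equation}
For $B=k$ we get a minimal free resolution $C(\varphi)$ of $\cO_{\xi,p}$ over $A$. Hence the number of columns of $\Phi$ is the dimension of $\Tor_2^A(\cO_{\xi,p},k)$. Computed from the Koszul resolution of $k$, this group is the socle of $\cO_{\xi,p}$. So $\Phi$ has size $(b+1)\times b$.

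\medskip
\noindent\textbf{Claim A}: The $b(b+1)$ entries of $\Phi$ are linearly independent in $\fm/\fm^2$.

\begin{proof}[Proof of Claim A]
Let $T=(t_{ij})$ be a $(b+1)\times b$ matrix of variables, and let $B=k\oplus\fn$ be the quotient of $k[t_{ij}]$ by the square of the ideal of the origin. Thus $\fn^2=0$ and $\dim_k\fn=b(b+1)$. Put
\[
J=I_b(\varphi+T)\subset A_B=A\otimes_kB.
\]
The local ring $A_B$ is Cohen--Macaulay of dimension two and $A_B/J$ has finite length, so $C(\varphi+T)$ is exact by Proposition \ref{HB}(2). Its reduction modulo $\fn$ is the exact complex $C(\varphi)$. Therefore $\Tor_1^B(A_B/J,k)=0$, and $A_B/J$ is flat over $B$.

Together with the constant deformation at the other points of $\xi$, this defines a morphism $\Spec B\to H$ centred at $\xi$. Let $g\colon R\to R\otimes_{\cO_{H,\xi}}B=A_B$ be the induced local homomorphism. By \eqref{basechange}, the matrix $g(\Phi)$ has cokernel $J$, just as $\varphi+T$ does. Proposition \ref{Fitting} gives
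\[
I_1(g(\Phi))=I_1(\varphi+T).
\]
Now evaluate at $p$, that is, apply $A_B\to A_B/\fm_pA_B=B$. The matrix $\varphi$ goes to zero, so the right side becomes $I_1(T)=\fn$. Thus the $b(b+1)$ entries of $\Phi$ are sent to generators of $\fn$, and hence to a basis of $\fn$ over $k$. The homomorphism $R\to B$ kills $\fm^2$, and the claim follows.
\end{proof}

\emph{The multiplicity.} By Claim A, $\widehat R$ is the completion at the origin of a polynomial ring $P$ in $2n+2$ variables, among which are the entries of $\Phi$. The ideal $I_b(\Phi)\subset P$ is homogeneous, so $P/I_b(\Phi)$ is the associated graded ring of $\cO_{Z^n,\zeta}$. The graded complex
\[
0\to P(-b-1)^{b}\xrightarrow{\ \Phi\ }P(-b)^{b+1}\to P\to P/I_b(\Phi)\to 0
\]
is exact because its completion is. The Hilbert series of $P/I_b(\Phi)$ is therefore
\[
\frac{1-(b+1)z^b+bz^{b+1}}{(1-z)^{2n+2}}=\frac{1+2z+\cdots+bz^{b-1}}{(1-z)^{2n}},
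\]
and $\mu=1+2+\cdots+b=\binom{b+1}{2}$.

\medskip
\emph{A small resolution.} Let $M$ be the affine space of $(b+1)\times b$ matrices. Choose an open neighbourhood $U$ of $\zeta$ in $H\times X$ on which $\Phi$ is defined and $C(\Phi)$ resolves the structure sheaf of $V=Z^n\cap U$. By Claim A we may assume that $\Phi\colon U\to M$ is a smooth morphism. Let
\[
W=\{(u,[v])\mid \Phi(u)v=0\}\subset U\times\PP^{b-1},
\]
with the scheme structure given by these $b+1$ equations. By Cramer's rule, the projection to $U$ induces a projective surjection $\rho\colon W\to V$. Let $V^\circ\subset V$ be the open set where $\Phi$ has rank $b-1$, and put $W^\circ=\rho^{-1}(V^\circ)$.

\medskip
\noindent\textbf{Claim B}: $W$ is smooth of pure dimension $2n$, the map $W^\circ\to V^\circ$ is an isomorphism, and $W\setminus W^\circ$ and $V\setminus V^\circ$ have dimension at most $2n-3$.

\begin{proof}[Proof of Claim B]
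The variety $E=\{(a,[v])\mid av=0\}\subset M\times\PP^{b-1}$ is a vector bundle over $\PP^{b-1}$, whose fibres are spaces of $(b+1)\times(b-1)$ matrices. So $E$ is smooth of codimension $b+1$. In each fibre, the matrices of rank less than $b-1$ have codimension $3$ (there are none if $b=1$). Since $W=U\times_ME$ is smooth over $E$, it is smooth of dimension $(2n+2)+(b-1)-(b+1)=2n$, and $W\setminus W^\circ$ has dimension at most $2n-3$. The same bound holds for its image $V\setminus V^\circ$.

Near a point of $V^\circ$, row and column operations make $\Phi$ block diagonal, with an identity block of size $b-1$ and a $2\times1$ block with entries $f_1,f_2$. There $V$ is defined by $f_1=f_2=0$, and $W=V\times\{[0:\cdots:0:1]\}$.
\end{proof}

\emph{Rational singularities.} By Claim B, the Cohen--Macaulay scheme $V$ is smooth in codimension one, hence normal. After shrinking $U$ we may take $V$ irreducible, and then $\rho$ is a resolution. Sections of $\omega_W$ and of $\omega_V$ extend uniquely across closed subsets of codimension at least two. So if $j\colon V^\circ\to V$ is the inclusion, Claim B gives
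\[
\rho_*\omega_W=j_*\omega_{V^\circ}=\omega_V.
\]
By Proposition \ref{criterion}, $V$ has rational singularities.

\medskip
\emph{The canonical class.} Since $\Phi(\zeta)=0$, the fibre $F=\rho^{-1}(\zeta)$ is all of $\PP^{b-1}$. As $W$ has codimension $b+1$ in $U\times\PP^{b-1}$ and is cut out by $b+1$ sections of $\cO(1)$, adjunction gives
\[
\omega_W|_F\simeq\cO_F(-b)\otimes\cO_F(b+1)=\cO_F(1).
\]
Suppose that $mK_V$ is Cartier at $\zeta$ for some $m>0$, and shrink $U$ so that it is trivial. Then $\omega_W^{\otimes m}$ is trivial on $W^\circ$, and so on $W$ by Claim B. Hence $\cO_F(m)$ is trivial, which forces $b=1$. For $n\ge3$, the union $\xi$ of $\Spec A/\fm_p^2$ and $n-3$ other points has $b=2$ at $p$. Thus $Z^n$ is not $\QQ$-Gorenstein.
\end{proof}

\begin{remark}
The proof shows that $Z^n$ is smooth at $\zeta$ if $b=1$, and fails to be $\QQ$-Gorenstein at $\zeta$ whenever $b\ge 2$. By Claim A, $(Z^n,\zeta)$ is \'etale locally the product of $\{a\in M\mid \operatorname{rank}a<b\}$ with an affine space, taken at the origin. Moreover, the locus where the socle has dimension $b$ is $\Phi^{-1}(0)$ near $\zeta$, so it is smooth of codimension $b(b+1)$ in $H\times X$. This codimension was determined by other methods by Bayer, Chen and Jiang \cite{BCJ}.
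\end{remark}

\begin{proof}[Proof of Theorem \ref{bound}]
The argument is standard. The entries of $\varphi$ lie in $\fm_p$, so $I_b(\varphi)\subset\fm_p^b$ and
\[
n\ge\dim_kA/I_b(\varphi)\ge\dim_kA/\fm_p^b=\binom{b+1}{2}=\mu.
\]
Conversely, if $c\ge 1$ and $\binom{c+1}{2}\le n$, then the union of $\Spec A/\fm_p^c$ and $n-\binom{c+1}{2}$ other points has length $n$, and its socle at $p$ is $\fm_p^{c-1}/\fm_p^c$, of dimension $c$.
\end{proof}

\end{document}
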